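# Simple 𝔤-Harish-Chandra modules over Lie algebras with arbitrary radical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Mrđen classified the simple 𝔤-Harish-Chandra modules of two Lie algebras, the Takiff $\mathfrak{sl}_2$ and the Schrödinger algebra. We parametrize these modules for every finite-dimensional complex Lie algebra by stable equivariant modules over Weyl algebras. For Levi factor $\mathfrak{sl}_2$ and any radical we list the parameters explicitly, apart from one family, which is reduced to a Heisenberg radical. We obtain complete classifications for all truncated current algebras of $\mathfrak{sl}_2$, for the Schrödinger algebras in every space dimension, and for the Jacobi algebras of every rank.

## 1. Results

Let $\mathfrak L=\mathfrak g\ltimes\mathfrak r$ be a Levi decomposition of a finite-dimensional complex Lie algebra. An $\mathfrak L$-module is a *$\mathfrak g$-Harish-Chandra module* (HC module) if it is a direct sum of simple finite-dimensional $\mathfrak g$-modules with finite multiplicities.

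### Earlier work

The main theorems of Mazorchuk and Mrđen [MM1] classify the simple HC modules of $\mathfrak{sl}_2\otimes\mathbb C[t]/(t^2)$ and of $\mathfrak{sl}_2\ltimes\mathfrak{heis}(\mathbb C^2)$. For $\mathfrak{sl}_2\ltimes L(4)$, the papers [MM1, MM2] treat a one-parameter family of central characters. Here $L(n)$ is the simple $\mathfrak{sl}_2$-module of dimension $n+1$.

For an abelian radical, Mackey's little group method gives a classification by closed orbits. See [CD] for Cartan motion groups and [Ch] for a general algebraic version. I claim no novelty in that case. Beyond the Schrödinger algebra, I know of no earlier classification for a non-abelian nilradical. Our approach draws on the Mackey theory of Duflo [Du] and Moeglin–Rentschler [MR].

### Notation

Put $\mathfrak n=[\mathfrak L,\mathfrak r]$, a nilpotent ideal, and
$$\mathfrak L'=\mathfrak g\ltimes\mathfrak n=[\mathfrak L,\mathfrak L],\qquad \mathfrak c=\mathfrak r^{\mathfrak g},\qquad U=U(\mathfrak n).$$
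Then $\mathfrak L=\mathfrak L'+\mathfrak c$. Let $G$ and $N$ be the simply connected groups of $\mathfrak g$ and $\mathfrak n$.

If an algebraic group $H$ acts on an algebra $R$, an *$(R,H)$-module* is an $R$-module $M$ with a rational $H$-action such that $\gamma(rm)=\gamma(r)\gamma(m)$. It is *admissible* if $\dim\operatorname{Hom}_H(E,M)<\infty$ for all finite-dimensional $E$. Thus HC modules over $\mathfrak L'$ are the admissible $(U,G)$-modules. For $H\subset G$, a $(U,H)$-module $M$ gives the $(U,G)$-module
$$\operatorname{Ind}_H^GM=\{\varphi\in\mathbb C[G]\otimes M:\varphi(g\gamma)=\gamma^{-1}\varphi(g)\},\qquad (u\varphi)(g)=(g^{-1}u)\varphi(g).$$

For $\ell\in\mathfrak n^*$, let $W_\ell$ be the quotient of $\mathfrak n$ by the radical of the form $\ell([\cdot,\cdot])$. Let $P_\ell\subset U$ be the annihilator of the module induced from any polarization at $\ell$. By [Di, §§4.7, 6.1, 6.2], $\ell\mapsto P_\ell$ is an equivariant bijection from $\mathfrak n^*/N$ to the primitive ideals of $U$, and $U/P_\ell$ is the Weyl algebra $A_d$ with $2d=\dim W_\ell$.

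For a primitive ideal $P$, let $G_P$ be its stabilizer and $I_P=\bigcap_g gP$. Let $P^+$ be the intersection of the primitive ideals that contain $I_P$ and are not conjugate to $P$, with $P^+=U$ if there are none. Call a $U/P$-module *stable* if some $G$-invariant element of $P^+$ does not act locally nilpotently on it.

### New results

**Theorem A.** Let $\mathfrak L$ be arbitrary.

1. The map $(P,M)\mapsto\operatorname{Ind}_{G_P}^GM$ is a bijection from the $G$-conjugacy classes of pairs, with $P$ primitive and $M$ a simple admissible stable $(U/P,G_P)$-module, to the isomorphism classes of simple HC modules over $\mathfrak L'$.
2. Every simple HC module over $\mathfrak L$ is simple over $\mathfrak L'$. The module attached to $(P,M)$ extends to $\mathfrak L$ if and only if $\exp(\operatorname{ad}\mathfrak c)$ fixes the class of $(P,M)$ and $[\mathfrak c,\mathfrak c]$ acts locally nilpotently on $M$. The extensions then form a torsor under $(\mathfrak r/\mathfrak n)^*$.
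3. If $G_P$ contains a maximal torus, then it is reductive and every $M\ne0$ is stable. If $P=P_\ell$ with $W_\ell=0$, then $M\neq0$ is stable if and only if $G\ell$ is closed.

The orbit of $P$ need not be closed, and $G_P$ need not be reductive. Both phenomena occur in type (R) below.

For a symplectic $H$-module $W$, let $A(W)$ be its Weyl algebra and $\operatorname{Irr}(H,W)$ the set of simple admissible $(A(W),H)$-modules.

Now let $\mathfrak g=\mathfrak{sl}_2=\langle e,h,f\rangle$, with diagonal torus $T$, its normalizer $\tilde T$, and upper triangular subgroup $B$. If $W^T=0$, write $A(W)=\mathbb C\langle x_1,\dots,x_d,\partial_1,\dots,\partial_d\rangle$ with $x_i$ of weight $w_i>0$. By Lemma 4.2, $\operatorname{Irr}(T,W)$ consists of the following modules, where $j\in\mathbb Z$.

- For $d=0$: the characters $\mathbb C_j$.
- For $d\ge1$: $F_j^+=\mathbb C[x_1,\dots,x_d]\otimes\mathbb C_j$ and $F_j^-=\mathbb C[\partial_1,\dots,\partial_d]\otimes\mathbb C_j$.
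- For $d=1$, in addition: $D(a,j)=x^a\mathbb C[x^{\pm1}]$ with $a\notin\mathbb Z$ and $x^a$ of weight $j$. Here $D(a,j)=D(a+1,j+w_1)$.

If $\tilde T$ acts on $W$, it induces the involution
$$\iota:\quad \mathbb C_j\leftrightarrow\mathbb C_{-j},\qquad F_j^+\leftrightarrow F^-_{-j},\qquad D(a,j)\leftrightarrow D(-a-1,-j).$$
Then $\operatorname{Irr}(\tilde T,W)$ consists of one induced module for each free $\iota$-orbit and two extensions of each fixed point. The only fixed points are $\mathbb C_0$ and $D(-\frac12,0)$.

**Theorem B.** Let $\mathfrak g=\mathfrak{sl}_2$, let $\mathfrak r$ be arbitrary, and let $\mathfrak n_j$ be the weight spaces of $\mathfrak n$. The simple HC modules over $\mathfrak L'$ correspond bijectively to the following pairs $(\ell,S)$, taken up to $G$-conjugacy.

- **(F)** $W_\ell=0$, $G\ell$ is closed and $G_\ell$ is finite. $S$ is an irreducible representation of $G_\ell$.
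- **(T)** $G_\ell$ is $T$ or $\tilde T$, and $\ell([\mathfrak n_0,\mathfrak n_0])=0$. $S\in\operatorname{Irr}(G_\ell,W_\ell)$ is as listed above.
- **(R)** $\dim W_\ell=2$, $\{\xi\in\mathfrak g:\xi\ell\in\mathfrak n\ell\}=\mathbb Ce$, and $\ell(\mathfrak n_{>0})\ne0$. Then $G_\ell$ is finite cyclic, and $S$ is a character of it.
- **(O)** $G_\ell=G$, and $S\in\operatorname{Irr}(G,W_\ell)$.

The multiplicity of $L(n)$ is $\dim\operatorname{Hom}_{G_\ell}(L(n),S)$. The module extends to $\mathfrak L$ if and only if $\mathfrak c\ell\subset\mathfrak g\ell$ and $\ell([\mathfrak c,\mathfrak c])=0$.

If $[\mathfrak n,\mathfrak n]^{\mathfrak g}=0$, then $W_\ell=0$ in type (O), so the list is entirely explicit. This covers all finite-dimensional current algebras of $\mathfrak{sl}_2$ over local rings.

**Corollary C.** Let $\mathfrak L=\mathfrak{sl}_2\otimes\mathbb C[t]/(t^{m+1})$, and write $\ell(ut^i)=\operatorname{tr}(\xi_iu)$, omitting trailing zero $\xi_i$. The simple HC modules are:

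- the modules $L(n)$;
- for $1\le s\le m$, the modules of type (T) with $\ell=(a_1h,\dots,a_sh)$, $a_s\ne0$, $G_\ell=T$, $d=s-1$ and all $w_i=2$;
- for $m\ge2$, two modules of type (R) for each $\ell=(cf+c'e,e)$ with $c\neq0$. Their $\mathfrak g$-types are $\bigoplus L(n)^{\oplus(n+1)}$, over even $n$ and over odd $n$ respectively.

The only repetition is $(\ell,S)\sim(-\ell,\iota S)$ in the second family.

The case $m=1$ is the Takiff theorem of [MM1]. The next theorem extends their Schrödinger theorem in two directions. For $\mathfrak g\ltimes\mathfrak{heis}(W)$, central charge zero is covered by Theorem A(3). The simple HC modules with a fixed nonzero central charge form $\operatorname{Irr}(G,W)$.

**Theorem D.**

1. *(Jacobi algebras.)* $\operatorname{Irr}(Sp_{2n},\mathbb C^{2n})$ consists of modules $V(\mu)$ indexed by the partitions $\mu=(\mu_1,\dots,\mu_n)$. The types of $V(\mu)$ have multiplicity one, and their highest weights are the $\nu$ with $\nu_1\ge\mu_1\ge\nu_2\ge\dots\ge\nu_n\ge\mu_n$.
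2. *(Schrödinger algebras.)* For each $k\geq1$, the table in §6.2 is a complete and irredundant list of $\operatorname{Irr}(SL_2,\mathbb C^2\otimes\mathbb C^k)$.

I do not list $\operatorname{Irr}(SL_2,W)$ for general $W$. In higher rank, Theorem A is in general a reduction to Weyl algebras rather than an explicit list.

## 2. Proof of Theorem A(1) and A(3)

### 2.1. The open orbit

**Lemma 2.1.** Let $I\subset U$ be a $G$-stable ideal and $R=U/I$. Suppose the centre $Z$ of $R$ is a domain with $\operatorname{Frac}(Z)^G=\mathbb C$. Then $Z$ has a finitely generated $G$-stable subalgebra $Z_0$ whose spectrum has an open orbit $O$, such that $\mathfrak mR$ is a maximal ideal of $R$ for $\mathfrak m\in O$.

*Proof.* By Rosenlicht's theorem, the spectrum of each finitely generated $G$-stable subalgebra has an open orbit. Choose $Z_0$ so that the stabilizer $H$ of $\mathfrak m\in O$ has least dimension, and then fewest components. Enlarging $Z_0$ does not change the open orbit, so $Z\subset\mathbb C[O]$.

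Let $J\subset Z_0$ be the ideal of the complement of $O$. Call a module *$J$-torsion* if each element is killed by a power of $J$. For a $(Z_0,G)$-module $X$ put $\Phi X=X/\mathfrak mX$. Taking the fibre identifies equivariant quasi-coherent sheaves on $O=G/H$ with rational $H$-modules, and global sections become $\operatorname{Ind}=\operatorname{Ind}_H^G$. Hence:

**(a)** $\Phi$ is exact, and $\Phi X=0$ exactly when $X$ is $J$-torsion.

**(b)** $\operatorname{Ind}M$ is torsion-free over $Z_0$, and $\Phi\operatorname{Ind}M=M$ by evaluation at $1$. The natural map $X\to\operatorname{Ind}\Phi X$ has $J$-torsion kernel and cokernel.

Apply $\Phi$ to the exact sequence $0\to Z\to R\to\mathfrak n^*\otimes R$ given by commutators. It shows that the centre of $R/\mathfrak mR$ is $\Phi Z=\mathbb C$. By Engel's theorem, every nonzero ideal of a quotient of $U$ meets the centre nontrivially. So $R/\mathfrak mR$ is simple. ∎

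Let $P$ be primitive and take $I=I_P$. The map $r\mapsto(g\mapsto g^{-1}r)$ embeds $R$ in $\mathbb C[G]\otimes U/P$ and $Z$ in $\mathbb C[G]$. So the lemma applies. The point $\mathfrak m=Z_0\cap P/I$ has dense orbit, because $\bigcap_g g\mathfrak m=0$. Thus $\mathfrak m\in O$, $P/I=\mathfrak mR$ and $H=G_P$. In particular, $I_P$ determines the conjugacy class of $P$. We need three more facts.

**(c)** $JR\subset P^+/I$, and a power of $P^+/I$ lies in $JR$.

Indeed, a primitive ideal of $R$ meets $Z_0$ in a maximal ideal. So it either contains $J$ or is conjugate to $P/I$, and not both. The Jacobson radical of $R/JR$ is nilpotent [Di, §3.1].

**(d)** If $X$ is a finitely generated left $R$-module with $JX=X$, then $JX'=X'$ for every submodule $X'$. The same holds for right modules.

Indeed, $J$ has finitely many central generators, so the Rees ring of $JR$ is Noetherian. The Artin–Rees argument gives $X'=X'\cap J^rX\subset JX'$ for large $r$.

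**(e)** An $H$-module $M$ is admissible if and only if $\operatorname{Ind}M$ is.

Indeed, by (b) every finite-dimensional $H$-module is a quotient of a finite-dimensional $G$-module. Now use Frobenius reciprocity.

### 2.2. The key lemma

**Lemma 2.2.** Let $M$ be a simple $(U/P,H)$-module and $V\subset\operatorname{Ind}M$ a nonzero $(U,G)$-submodule. Then $(\operatorname{Ind}M)/V$ is $J$-torsion. If $V$ is simple and admissible, then $V=\operatorname{Ind}M$.

*Proof.* By (a) and (b), $\Phi V$ is a nonzero submodule of $M$. So it equals $M$, which proves the first claim.

For the second, it suffices to show that $V_1=\{v\in\operatorname{Ind}M:Jv\subset V\}$ equals $V$. Choose a nonzero finite-dimensional $G$-submodule $E\subset J$. The map $v\mapsto(z\mapsto zv)$ embeds $V_1$ in $E^*\otimes V$, where $R$ acts on the second factor. So $V_1$ is admissible.

The $G$-finite dual $X\mapsto X^\vee$ is an exact duality between admissible left and right $(R,G)$-modules. Thus $V^\vee$ is simple, hence finitely generated over $R$. It is not killed by $J$, so $V^\vee J=V^\vee$. Since $V_1^\vee$ is a quotient of $E\otimes V^\vee$, it is finitely generated and $V_1^\vee J=V_1^\vee$. Its submodule $(V_1/V)^\vee$ is killed by $J$, so it is zero by (d). ∎

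### 2.3. The bijection

*Every simple module is induced.* Let $V$ be simple and admissible, $I=\operatorname{Ann}_UV$ and $R=U/I$, with centre $Z$.

Take any finitely generated $G$-stable subalgebra $Z_1\subset Z$. As $V$ is a Noetherian $R$-module, it has a finite filtration by $R$-submodules in which each quotient is torsion-free over $Z_1/\mathfrak p$ for some prime $\mathfrak p$. So $V$ has finitely many associated primes in $Z_1$. They are $G$-stable because $G$ is connected. The vectors killed by one of them form a nonzero $(U,G)$-submodule, so that prime is zero. Hence $Z$ is a domain and $V$ is torsion-free over $Z$.

Let $\zeta\in\operatorname{Frac}(Z)^G$. The ideal $J_\zeta=\{z\in Z:z\zeta\in Z\}$ is nonzero and $G$-stable, so $J_\zeta V=V$. Then $\zeta V\subset V$, and $\zeta\in\mathbb C$ by Schur's lemma. So Lemma 2.1 applies.

Let $P$ be the preimage of $\mathfrak mR$ and $M=\Phi V$. By (b), $V$ embeds in $\operatorname{Ind}M$, which also gives $I=I_P$. If $M''$ is a nonzero quotient of $M$, then $V\to\operatorname{Ind}M''$ is nonzero, hence injective. Applying $\Phi$ gives $M=M''$. So $M$ is simple, and $V=\operatorname{Ind}M$ by Lemma 2.2. By (e), $M$ is admissible.

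*This $M$ is stable.* Choose a finite-dimensional $G$-module $E$ such that $X=E\otimes V$ has $X^G\ne0$. Since $JX=X$, (d) gives $RX^G=JRX^G$. Taking invariants, $X^G=(JR)^GX^G$. An algebra of nilpotent matrices is nilpotent, so some $y\in(JR)^G$ is not nilpotent on the finite-dimensional space $X^G$. Since $y$ acts on $V\subset\mathbb C[G]\otimes M$ as $1\otimes y$, it is not locally nilpotent on $M$. It lifts to $(P^+)^G$.

*Stable modules induce to simple ones.* Let $M$ be simple, admissible and stable. By (c), some $y\in(JR)^G$ is not locally nilpotent on $M$. By (b) and (e), $y$ has an eigenvector $v\in\operatorname{Ind}M$ with nonzero eigenvalue. For every nonzero submodule $V'$, the quotient $(\operatorname{Ind}M)/V'$ is $J$-torsion, so $v\in V'$. Hence $v$ generates a simple submodule. By Lemma 2.2 this is all of $\operatorname{Ind}M$.

*Uniqueness.* The module $V=\operatorname{Ind}M$ has annihilator $I_P$ in $U$. This determines $P$ up to conjugacy, and $M=V/PV$. Part (1) is proved.

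For (3), suppose $\mathfrak m$ is fixed by a maximal torus. Its orbit under a Borel subgroup containing that torus is an orbit of a unipotent group, so it is closed. The flag variety is complete, so $O$ is closed. Hence $P^+=U$, and $H$ is reductive by Matsushima's criterion.

If $W_\ell=0$, then $R=\mathbb C[\overline{G\ell}]$ and $P^+/I$ is the ideal of the boundary of $G\ell$. Since $R^G=\mathbb C$, stability means that this boundary is empty. ∎

## 3. Proof of Theorem A(2)

Let $V\neq0$ be an HC module over $\mathfrak L'$. For a finite set $F$ of its types, let $\pi_F$ be the projection onto the sum $V_F$ of those isotypic components. Put $\mathcal E_F=\pi_FU(\mathfrak L')\pi_F\subset\operatorname{End}V_F$. This is a subalgebra, because on any finite-dimensional subspace $\pi_F$ agrees with an element of $U(\mathfrak g)$. By Burnside's theorem, $V$ is simple if and only if $\mathcal E_F=\operatorname{End}V_F$ for all $F$.

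Suppose $V$ is a simple $\mathfrak L$-module. Then $\mathfrak c$ preserves $V_F$ and normalizes $\mathcal E_F$. Since $U(\mathfrak L)=U(\mathfrak L')U(\mathfrak c)$, the space $V_F$ is irreducible under $\mathcal E_F$ and $\mathfrak c$ together.

Derivations of $\mathcal E_F$ preserve its radical and kill its central idempotents, so $\mathcal E_F$ is simple. Write $V_F=E\otimes E'$ with $\mathcal E_F=\operatorname{End}E$. The normalizer of $\mathcal E_F$ is $\mathfrak{gl}(E)\oplus\mathfrak{sl}(E')$, and $\mathfrak c$ acts irreducibly on $E'$ through the second summand. Lie's theorem gives $\dim E'=1$. So $V$ is simple over $\mathfrak L'$.

For $c\in\mathfrak c$, the operator $\exp c$ identifies $V$ with its twist by $\exp\operatorname{ad}c$. Also $[\mathfrak c,\mathfrak c]$ is nilpotent on each $V_F$, by Lie's theorem. So both conditions are necessary.

Conversely, assume the conditions and fix $c\in\mathfrak c$. The simple $\mathfrak L'$-module $V$ is isomorphic to its twists by $\exp(s\operatorname{ad}c)$. These automorphisms therefore descend, through $u\mapsto\pi_Fu\pi_F$, to a one-parameter group of automorphisms of $\operatorname{End}V_F$. Its derivative is $\operatorname{ad}D_F$, where $D_F$ commutes with $\mathfrak g$ and is unique up to adding a scalar.

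Normalize $D_F$ to have trace zero on one fixed isotypic component. Then the $D_F$ glue to an operator $D_c$ on $V$ with $[D_c,u]=[c,u]$ for $u\in\mathfrak L'$. Do this for a basis of a complement to $\mathfrak n^G$ in $\mathfrak c$. By Schur's lemma $[D_c,D_{c'}]-[c,c']$ is a scalar. Its trace on $V_F$ is zero, so it vanishes. This extends $V$ to $\mathfrak L$.

By Schur's lemma again, two extensions differ by a character of $\mathfrak L/\mathfrak L'$, and distinct extensions are not isomorphic. ∎

## 4. Reductive stabilizers

The next proof is an equivariant form of Kirillov's induction.

**Lemma 4.1.** Let a reductive group $H$ act on $\mathfrak n$.

1. Every $H$-stable coadjoint orbit contains an $H$-fixed point $\ell$. It is unique if $W_\ell^H=0$.
2. For such $\ell$, the algebra $A=U/P_\ell$ is $H$-equivariantly isomorphic to $A(W_\ell)$. If $W_\ell^H=0$, then $u-\ell(u)\in[A^H,A^H]$ for all $u\in\mathfrak n^H$.

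*Proof.* (1) The stabilizer in $H\ltimes N$ of a point of the orbit maps onto $H$ with unipotent kernel. By Mostow's theorem it has a Levi subgroup, which is $N$-conjugate to $H$. This gives a fixed point.

If $\ell$ and $n\ell$ are both fixed, then $H$ and $n^{-1}Hn$ are conjugate under $N_\ell$. So we may take $n\in N^H=\exp\mathfrak n^H$. This group fixes $\ell$ when $W_\ell^H=0$.

(2) Induct on $\dim\mathfrak n$. Dividing by the central elements killed by $\ell$, we may assume that the centre is $\mathbb Cz$ with $\ell(z)=1$, and that $\mathfrak n\ne\mathbb Cz$. Choose an irreducible $H$-submodule $E$ of the second centre with $\ell(E)=0$. Its centralizer $\mathfrak k$ is an ideal, equal to the orthogonal of $E$, and $\mathfrak n/\mathfrak k\cong E^*$. Put $\ell_1=\ell|_{\mathfrak k}$ and $A'=U(\mathfrak k)/P_{\ell_1}$. The form on $E$ is either nondegenerate or zero.

If it is nondegenerate, then $\mathfrak n=E\oplus\mathfrak k$, $W_\ell=E\oplus W_{\ell_1}$ and $A=A(E)\otimes A'$. Both claims follow by induction.

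If it is zero, choose an $H$-stable complement $X$ to $\mathfrak k$. Then $W_\ell\cong X\oplus X^*\oplus W_{\ell_1}$. Write the left-invariant vector fields on $N$ in the coordinates $\exp(\mathfrak k)\exp(x)$, $x\in X$. This gives an equivariant homomorphism
$$\psi:U\to\mathcal D(X)\otimes A'.$$
For $u\in\mathfrak k$ we have $\psi(u)=e^{\operatorname{ad}x}u$. For $u\in X$ we have $\psi(u)\in\partial_u+\mathbb C[X]\otimes A'$.

The image of $E$ is $X^*$. Since $e^{\operatorname{ad}x}$ is invertible over $\mathbb C[X]$, the image of $\psi$ contains $A'$, and then all $\partial_u$. So $\psi$ is onto.

A polarization of $\mathfrak k$ at $\ell_1$ is also one of $\mathfrak n$ at $\ell$. Let $Y$ be the $\mathfrak k$-module induced from it, and $\delta_0$ the $\mathcal D(X)$-module generated by the delta function at $0$. Then $\delta_0\otimes Y$ is a quotient of $U\otimes_{U(\mathfrak k)}Y$. Since $P_\ell$ and $\ker\psi$ are maximal ideals annihilating it, they are equal. The first claim follows by induction.

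If $W_\ell^H=0$, then each $u\in\mathfrak n^H$ lies in $\mathfrak k$. For $j>0$ the term $(\operatorname{ad}x)^ju/j!$ is $H$-invariant, and it is $1/j$ times its commutator with the Euler field of $X$. The term $j=0$ is handled by induction. ∎

We fix such an isomorphism for one $\ell$ in each $G$-orbit. A nonzero admissible $(A(W),H)$-module forces $W^H=0$, because $A(W^H)$ acts on its finite-dimensional isotypic components.

The following is standard weight module theory; compare [MV].

**Lemma 4.2.** The lists of $\operatorname{Irr}(T,W)$ and $\operatorname{Irr}(\tilde T,W)$ in §1 are complete and irredundant.

*Proof.* Let $S\in\operatorname{Irr}(T,W)$. The commuting operators $x_i\partial_i$ preserve its weight spaces, so they have a common eigenvector. The operator $h-\sum w_ix_i\partial_i$ is a scalar by Schur's lemma. So $S$ is a simple weight module over $A_d$. Such a module is a tensor product of modules $\mathbb C[x_i]$, $\mathbb C[\partial_i]$ and $x_i^a\mathbb C[x_i^{\pm1}]$ with $a\notin\mathbb Z$.

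If $x_i$ and $\partial_k$ act injectively for some $i\ne k$, then the powers of $x_i^{w_k}\partial_k^{w_i}$ produce an infinite-dimensional weight space. This leaves exactly the listed modules. They are admissible, and the joint eigenvalues of $h$ and the $x_i\partial_i$ distinguish them.

An element of $\tilde T\setminus T$ negates weights, and for $d=1$ it sends $x\partial$ to $-x\partial-1$. This gives $\iota$. Clifford theory for index two gives the second list. ∎

## 5. Proof of Theorem B and Corollary C

Let $(P,M)$ be as in Theorem A, with $H=G_P$ and $U/P\cong A_d$.

Suppose $H$ contains a maximal torus, say $T$. Then $H$ is $T$, $\tilde T$ or $G$, and stability is automatic. By §4, $P=P_\ell$ for a unique $H$-fixed $\ell$, and $G_\ell=H$. If $H\ne G$, admissibility forces $W_\ell^T=0$, that is, $\ell([\mathfrak n_0,\mathfrak n_0])=0$. This gives types (T) and (O). Conversely, for $\ell$ of type (T), the fixed point of $G_{P_\ell}$ in $N\ell$ is $T$-fixed and so equals $\ell$. Hence $G_{P_\ell}=G_\ell$.

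Otherwise $H^\circ$ is trivial or conjugate to $\exp(\mathbb Ce)$. If $H$ is finite, then $M$ is finite-dimensional and $d=0$. If $d=0$, then stability means that $G\ell$ is closed, so $H$ is reductive and hence finite. This gives type (F).

It remains to treat $H^\circ=\exp(\mathbb Ce)$ and $d\ge1$.

### 5.1. Admissible modules when $H^\circ=\exp(\mathbb Ce)$

Admissibility gives $\dim\ker e<\infty$, so $\dim\ker e^j$ grows at most linearly in $j$. If $(\operatorname{ad}e)^{r+1}\mathfrak n=0$, then $\mathfrak n\ker e^j\subset\ker e^{j+r}$. So $M$ has Gelfand–Kirillov dimension at most $1$. Bernstein's inequality gives $d=1$.

Let $P=P_\ell$. Extend $\ell$ to $\hat\ell$ on the nilpotent algebra $\hat{\mathfrak n}=\mathbb Ce\ltimes\mathfrak n$ by $\hat\ell(e)=0$. Since $e\ell\in\mathfrak n\ell$, the form of $\hat\ell$ still has rank two. A polarization $\mathfrak p$ at $\hat\ell$ therefore has codimension one and is an ideal. Choose $q\in\mathfrak n\setminus\mathfrak p$, and define a homomorphism $\rho:U(\hat{\mathfrak n})\to A_1$ by
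$$\rho(q)=\partial,\qquad\rho(u)=\hat\ell(\exp(x\operatorname{ad}q)u)\in\mathbb C[x]\quad(u\in\mathfrak p).$$

The space $\rho(\mathfrak p\cap\mathfrak n)$ is stable under differentiation and contains a nonconstant polynomial. So $\rho(\mathfrak n)$ contains $1,x,\partial$. The module $A_1/A_1x$ is induced from $\mathfrak p$, and also from $\mathfrak p\cap\mathfrak n$. Hence $\ker\rho=P_{\hat\ell}$, and $\rho$ identifies $U/P$ with $A_1$. Write
$$p=\rho(e)=\alpha\partial+\phi(x).$$
The orbit $N\ell$ consists of the functionals $\ell_{a,b}(u)=\rho(u)|_{x=a,\,\partial=b}$. On this plane $e$ acts, up to sign, by the vector field $(\alpha,-\phi'(a))$.

By Clifford theory, $M$ is a finite sum of conjugate simple $(A_1,H^\circ)$-modules. On each of them $e-p$ is a scalar. So they are simple $A_1$-modules on which $p$ is locally finite.

If $p$ is constant, none of these is admissible. In that case $\rho(\mathfrak n_{>0})\subset[p,\rho(\mathfrak n)]=0$, so there are no points of type (R) either. Assume from now on that $p$ is not constant.

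Put $\eta=p$ if $\alpha\ne0$, and $\eta=x$ if $\alpha=0$. Then $\eta$ is one of a pair of Weyl generators, and $p$ is a nonconstant polynomial in $\eta$. So the simple admissible $(A_1,H^\circ)$-modules are the pairwise non-isomorphic modules
$$M_\tau=A_1/A_1(\eta-\tau),\qquad\tau\in\mathbb C.$$

Let $C_\tau\subset N\ell$ be the curve $\eta(a,b)=\tau$. For any point $\ell\in C_\tau$, with its own extension $\hat\ell$, the module $M_\tau$ has an intrinsic description. It is the $\hat{\mathfrak n}$-module generated by a vector $v$ with relations
$$P_{\hat\ell}\,v=0,\qquad ev=0,\qquad uv=\ell(u)v\quad\text{for } u\in\mathfrak n\text{ with }[e,u]\in P.\tag{1}$$
Indeed, at $\ell_{a,b}$ the first relation makes $e$ act as $p-p(a,b)$. The centralizer of $p$ in $\mathbb C\partial+\mathbb C[x]$ is $\mathbb C+\mathbb Cp$ if $\alpha\ne0$, and $\mathbb C[x]$ if $\alpha=0$. So the other relations reduce to $\eta v=\tau v$. In particular, the correspondence $M_\tau\leftrightarrow C_\tau$ is compatible with automorphisms.

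Call $\tau$ *regular* if $\alpha\ne0$ or $\phi'(\tau)\ne0$. Then $C_\tau$ is a free $H^\circ$-orbit, and the kernel of $e$ on $M_\tau$ is $\mathbb Cv$.

### 5.2. Stability

**Lemma 5.1.** Let $\ell\in C_\tau$. Then $M_\tau$ is stable if and only if $\ell(\mathfrak n_{>0})\ne0$, and in that case $\tau$ is regular.

*Proof.* Use $R,J,\mathfrak m$ from §2. Since $G/H$ is not affine, $J\ne Z_0$, and so $J^G=0$. Every weight vector of $J$ of weight $\ge0$ therefore lies in $eJ\subset\mathfrak m$. It follows that each element of $(JR)^G$ acts on $M_\tau$ as a sum of elements of $U$ of positive weight. There are three cases.

*Case 1: $\rho(\mathfrak n_{>0})=0$.* Then $\ell(\mathfrak n_{>0})=0$. All elements of $U$ of positive weight act by zero, so $M_\tau$ is not stable.

*Case 2: $\tau$ is not regular.* Then $p=\phi(x)$ and $\rho(\mathfrak n_{>0})\subset[p,\rho(\mathfrak n)]=\mathbb C\phi'$. So $\ell(\mathfrak n_{>0})=0$. For $j\ge2$ we have $\mathfrak n_j\subset(\operatorname{ad}e)^2\mathfrak n$, so $\rho(\mathfrak n_j)=0$. Hence $\rho(\mathfrak n_0)$ commutes with $p$ and lies in $\mathbb C[x]$.

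Give $\partial^iv$ degree $-i$. Then $x-\tau$ raises degree by one, and $x-\tau$ divides $\phi'$. So every $\mathfrak n_j$ raises degree by at least $j$. Sums of elements of positive weight are therefore locally nilpotent, and $M_\tau$ is not stable.

*Case 3: $\tau$ is regular and $\rho(\mathfrak n_{>0})\ne0$.* Let $j>0$ be maximal with $\rho(\mathfrak n_j)\ne0$. Choose a submodule $L(n)\subset\mathfrak n$ with a weight basis $u_i$ such that $eu_i=u_{i+2}$ and $\rho(u_j)\ne0$.

The element $\rho(u_j)$ lies in $[p,\rho(\mathfrak n)]$ and commutes with $p$. So it is a nonzero constant if $\alpha\ne0$, and a nonzero multiple of $\phi'$ if $\alpha=0$. In both cases $\ell(u_j)\ne0$, and $u_j$ is invertible on $M_\tau$. Put
$$\beta=\sum_{|i|\le(n-j)/2}(-1)^iu_{j+2i}\,u_{j-2i}.$$
This element has weight $2j$, the sum $e\cdot\beta$ telescopes to zero, and $\rho(\beta)=\rho(u_j)^2$.

Take a highest weight vector $z\in J$, of weight $k>0$, and put $r=2jk$. Both $z^{2j}$ and $\beta^k$ are highest weight vectors of weight $r$, so
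$$y=\sum_{i=0}^r(-1)^i(f^{r-i}\cdot z^{2j})(f^i\cdot\beta^k)\in(JR)^G.$$
For $i>0$ the first factor lies in $eJ\subset\mathfrak m$. For $i=0$ it does not lie in $\mathfrak m$, since otherwise $z$ would vanish on $O$. So $y$ acts on $M_\tau$ as a nonzero multiple of $u_j^{2k}$, and $M_\tau$ is stable. ∎

The module $M$ is stable exactly when its constituents $M_\tau$ are. Let $M_\tau$ be stable and $\ell\in C_\tau$. Since $C_\tau$ is a free $H^\circ$-orbit, $G_\ell$ is a finite subgroup of $B$, hence cyclic. The stabilizer in $H$ of the class of $M_\tau$ is $K=G_\ell\ltimes H^\circ$. By (1), $G_\ell$ acts on $M_\tau$ fixing $v$.

By Clifford theory, the simple $(A_1,H)$-modules containing $M_\tau$ are the pairwise non-isomorphic modules $\operatorname{Ind}_K^H(M_\tau\otimes S)$, with $S$ a character of $G_\ell$. This gives type (R).

A $G_\ell$-invariant functional that is nonzero on $v$ gives a $K$-map $M_\tau\otimes S\to\operatorname{Ind}_{G_\ell}^KS\cong\mathbb C[H^\circ]$. It is injective because $\ker e=\mathbb Cv$. It is surjective because proper submodules of $\mathbb C[H^\circ]$ are finite-dimensional. So in all four types the HC module is $\operatorname{Ind}_{G_\ell}^GS$ as a $G$-module. Frobenius reciprocity gives the multiplicities.

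### 5.3. Extension to $\mathfrak L$

Each $u\in\mathfrak n^G$ acts locally finitely on $M$. Its generalized eigenspaces are submodules, since $\operatorname{ad}u$ is locally nilpotent. So it has a single eigenvalue. This eigenvalue is $\ell(u)$: use (1) in type (R), and take traces in Lemma 4.1(2) in the other types. Hence $[\mathfrak c,\mathfrak c]$ acts locally nilpotently if and only if $\ell([\mathfrak c,\mathfrak c])=0$.

The orbit $G\ell$ is canonically attached to the module. So if $\exp(\operatorname{ad}\mathfrak c)$ fixes the class of $(P,M)$, then $\mathfrak c\ell\subset\mathfrak g\ell$.

Conversely, suppose $(c+\xi)\ell=0$ with $c\in\mathfrak c$ and $\xi\in\mathfrak g$. By averaging, take $\xi$ to be $G_\ell$-invariant. Then $\exp\operatorname{ad}(c+\xi)$ fixes $\ell$ and centralizes $G_\ell$. In type (R) it therefore fixes $(\ell,S)$.

In the other types, $c+\xi$ acts on the Weyl algebra $A=U/P$ by a derivation. This derivation is inner, and by averaging it is $\operatorname{ad}a$ with $a\in A^H$. The element $a$ is locally finite on $M$, and $\exp a$ identifies $M$ with its twist. In all cases $\exp\operatorname{ad}c$ fixes the conjugacy class. Theorem A(2) completes the proof of Theorem B. ∎

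### 5.4. Proof of Corollary C

The point $\ell=0$ gives the $L(n)$. Otherwise let $s$ be maximal with $\xi_s\ne0$. Put $\Lambda=\mathbb C[t]/(t^{s-1})$ and $\xi(t)=\xi_s+\xi_{s-1}t+\cdots$.

The value $\ell([ta,tb])$ is the coefficient of $t^{s-2}$ in $\operatorname{tr}(\xi(t)[a,b])$. So $W_\ell$ is the quotient of $\mathfrak{sl}_2(\Lambda)$ by the centralizer $\Lambda\xi(t)$, and $d=s-1$. Type (F) would need $s=1$, where $G_\ell$ is infinite, so it does not occur. Type (T) is as stated.

In type (R) we have $s=2$ and $N\ell=(\xi_1+[\mathfrak g,\xi_2],\xi_2)$. The stabilizer of this orbit has Lie algebra $\mathbb C\xi_2$. So we may take $\xi_2=e$, and the last condition reads $\operatorname{tr}(\xi_1e)\ne0$. Conjugation by $\exp(\mathbb Ce)$ brings $\xi_1$ to a unique form $cf+c'e$, and $G_\ell=\{\pm1\}$. ∎

## 6. Proof of Theorem D

### 6.1. Jacobi algebras

Let $G=Sp(W)$ and $A=A(W)$. Symmetrization identifies $A$ with the multiplicity-free $G$-module $\bigoplus_rS^rW$. Let $\pi:A\to\mathbb C$ be the invariant projection.

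For $w\in W$, the element $wa+aw$ corresponds to twice the commutative product. So $\pi(wa)=-\pi(aw)$. The kernel of the form $\pi(ab)$ is therefore a proper two-sided ideal, and so is zero. Thus $A\cong A^\vee$, and $\operatorname{Hom}_{(A,G)}(X,A\otimes E)\cong\operatorname{Hom}_G(X,E)$ for finite-dimensional $E$. Hence the projective $(A,G)$-modules $A\otimes E$ are also injective.

Resolve a finitely generated $(A,G)$-module by such modules. Since $A$ has finite global dimension, some syzygy is projective over $A$. By averaging it is a summand of some $A\otimes E$, and so is injective. The resolution then splits step by step. Therefore every finitely generated $(A,G)$-module is projective, and their category is semisimple.

Let $E_\nu$ be the simple $G$-module of highest weight $\nu$, and $Q_\nu=A\otimes E_\nu$. Write $\mu\prec\nu$ for the interlacing condition in the theorem. The symplectic Pieri rule ([Su, Theorem 4.1]; see also [Ok]) states that the multiplicity of $E_{\nu'}$ in $S^rW\otimes E_\nu$ is the number of $\mu\prec\nu,\nu'$ with $|\nu|+|\nu'|-2|\mu|=r$. So for the form $\langle\cdot,\cdot\rangle=\dim\operatorname{Hom}$ on the Grothendieck group,
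$$\langle Q_\nu,Q_{\nu'}\rangle=\#\{\mu:\mu\prec\nu,\ \mu\prec\nu'\}.$$

Define integral classes $v_\mu$ by the unitriangular system $[Q_\nu]=\sum_{\mu\prec\nu}v_\mu$. The displayed formula shows that they are orthonormal. So each is plus or minus a simple class.

The multiplicity of $E_\nu$ in $v_\mu$ is $\langle Q_\nu,v_\mu\rangle$, which is $1$ if $\mu\prec\nu$ and $0$ otherwise. So the sign is plus and the types are as claimed. Every simple module is a quotient of some $Q_\nu$, so the list is complete. ∎

### 6.2. Schrödinger algebras

Here $A=\mathcal D(\mathbb C^k)$. Put $Q=\sum x_i^2$, $\Delta=\sum\partial_i^2$ and $\epsilon=\sum x_i\partial_i$. The action of $\mathfrak{sl}_2$ on $A$ is inner, through
$$\omega(e)=Q/2,\qquad\omega(f)=-\Delta/2,\qquad\omega(h)=\epsilon+k/2.$$
For $k=2$ we instead use coordinates with $\omega(e)=x_1x_2$ and $\omega(f)=-\partial_1\partial_2$.

Normalize $\lambda\in\mathbb C/\pm1$ by $\operatorname{Re}\lambda>0$ or $\lambda\in i\mathbb R_{\ge0}$. For a pair $(M,\lambda)$ in the table, let $B$ act on $M$ by
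$$e=\omega(e),\qquad h=\omega(h)+1-\lambda.\tag{2}$$
Theorem D(2) asserts that the modules $\operatorname{Ind}_B^GM$ list $\operatorname{Irr}(SL_2,\mathbb C^2\otimes\mathbb C^k)$ without repetition.

| $k$ | $M$ | $\lambda$ |
|---|---|---|
| any | $\delta=\mathbb C[\partial_1,\dots,\partial_k]$ | $\lambda\in\frac k2+\mathbb Z$, $\lambda\ge0$ |
| $\ge3$ | $IC$ | $\lambda\in\frac k2+\mathbb Z$, $\lambda>0$ |
| $3$ | $IC^-$ | $\lambda\in\mathbb Z_{>0}$ |
| $2$ | $\mathbb C[\partial_i]\otimes\mathbb C[x_j]$, $\{i,j\}=\{1,2\}$ | $\lambda\in\mathbb Z_{>0}$ |
| $2$ | $\mathbb C[\partial_i]\otimes x_j^\lambda\mathbb C[x_j^{\pm1}]$, $\{i,j\}=\{1,2\}$ | $\lambda\notin\mathbb Z$ |

Here $IC$ is the minimal extension of the trivial local system on the punctured cone $C=\{Q=0\}\setminus0$. For $k=3$ we have $C=(\mathbb C^2\setminus0)/\pm1$, and $IC^-$ is the minimal extension of the sign local system.

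*Localization.* On an $(A,G)$-module, the operators $\xi-\omega(\xi)$ form a copy of $\mathfrak{sl}_2$ commuting with $A$. On a simple module its Casimir element is a scalar $\lambda^2-1$, normalized so that $L(n)$ has $\lambda=n+1$.

By Beilinson–Bernstein [BB], for our choice of $\lambda$ the global sections functor on twisted $\mathcal D$-modules on $G/B$ is exact and has a fully faithful left adjoint. It is an equivalence if $\lambda\ne0$. By functoriality this remains true with the commuting $A$-action and the $G$-equivariance.

Taking the fibre at the base point identifies these equivariant sheaves with the $(A,B)$-modules satisfying (2). Global sections become $\operatorname{Ind}_B^G$. So the simple $(A,G)$-modules with parameter $\lambda$ correspond bijectively to the simple $A$-modules $M$ such that

- $Q$ is locally nilpotent;
- $\epsilon$ is semisimple with eigenvalues in $\lambda-\frac k2+\mathbb Z$;
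- $\operatorname{Ind}_B^GM\ne0$, which is automatic for $\lambda\ne0$.

*Admissibility.* By the first fundamental theorem for $SL_2$, the algebra $A^G$ is generated by the rotation fields $\mathfrak{so}_k$. The multiplicity spaces of a finitely generated $(A,G)$-module are finitely generated over $A^G$. So a simple module is admissible if and only if $\mathfrak{so}_k$ is locally finite on it, or equivalently on $M$.

*The possible $M$.* For $k=1$ the first condition forces $M=\delta$.

For $k=2$, both $x_i\partial_i$ are locally finite. So $M$ is a simple weight module with at least one factor $\mathbb C[\partial_i]$. These are the listed modules.

For $k\ge3$, $M$ is a simple $Spin_k$-equivariant $\mathcal D$-module supported on the two orbits $0$ and $C$. Such modules correspond to pairs consisting of an orbit and an irreducible representation of the component group of its stabilizer [HTT, §11.6]. For $C$ that group is trivial if $k\ge4$ and has order two if $k=3$. This gives $\delta$, $IC$ and $IC^-$.

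The first two are equivariant for scaling, so $\epsilon$ is semisimple with integer eigenvalues. The third is equivariant for the double cover of the scaling group, whose kernel acts by $-1$. So its eigenvalues lie in $\frac12+\mathbb Z$. This gives the congruences on $\lambda$.

*The case $\lambda=0$.* If $\Delta$ is locally nilpotent on $M$, then as a $B$-module $M$ is a $G$-module tensored with $\mathbb C_1$. Since $\operatorname{Ind}_B^G\mathbb C_1=0$, we get $\operatorname{Ind}_B^GM=0$. This applies to every candidate except $\delta$:

- For $k=2$ it is clear.
- For $IC$, $k\ge4$ is even. The class of $Q^{1-k/2}$ in $\mathbb C[x][Q^{-1}]/\mathbb C[x]$ is killed by $\Delta$. It generates a module with $IC$ as a composition factor.
- For $IC^-$, suppose $\Delta$ is not locally nilpotent. Then the Fourier transform is a holonomic equivariant module with full support. The generic stabilizer in $Spin_3$ is connected and contains the centre, so the centre acts trivially on a generic fibre. But the centre acts on $IC^-$ by $-1$, a contradiction.

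Finally, $\operatorname{Hom}_B(L(n),\delta)$ is the space of vectors of weight $-n$ killed by $e^{n+1}$. By (2), it consists of all homogeneous polynomials in $\partial$ of degree $n+1-\lambda-\frac k2$. This is nonzero for large $n$, so $\delta$ survives at $\lambda=0$. ∎
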